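\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\DeclareMathOperator{\HH}{H}
\numberwithin{equation}{section}

\title[Multinomial formula - Lefschetz properties]{Singular hypersurfaces and Lefschetz properties through the multinomial formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DIV} Di Gennaro, Ilardi and Vall\`es describe the failure of the Strong Lefschetz Property in three ways: by relations modulo a power of a linear form, by Laplace equations and by singular hypersurfaces. We give a short self-contained proof of their theorem. It consists of a dimension count and of the expansion of a power of a linear form in the quotient ring. It needs neither sheaf cohomology nor the theory of inverse systems. We also determine when trivial relations and trivial equations must be discarded for the statement to hold.
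\end{abstract}

\maketitle

\section{Introduction}

The osculating spaces of a projective variety may be smaller than a count of derivatives predicts. The classical example is due to Togliatti \cite{To}. Expand $(ax+by+cz)^3$ modulo the ideal $I=(x^3,y^3,z^3,xyz)$. The six surviving coefficients define a map
$$\p^2\dashrightarrow\p^5,\qquad (a,b,c)\mapsto(a^2b,\,a^2c,\,ab^2,\,b^2c,\,ac^2,\,bc^2),$$
and the general second osculating space of its image is only a hyperplane. One says that this surface satisfies a \emph{Laplace equation}. The same ideal fails the \emph{Weak Lefschetz Property} (WLP): in $A=\C[x,y,z]/I$ no linear form gives a multiplication map $A_2\to A_3$ of maximal rank \cite[Example 3.1]{BK}.

Mezzetti, Mir\'o-Roig and Ottaviani explained this coincidence in \cite[Theorem 3.2]{MMO}. Di Gennaro, Ilardi and Vall\`es then treated the \emph{Strong Lefschetz Property} (SLP), which concerns all the maps $\times L^k:A_s\to A_t$, where $t=s+k$ and $L$ is a general linear form. Their main result \cite[Theorem 5.1]{DIV} applies to ideals generated in one degree and without syzygies in the relevant degree. It asserts the equivalence of four conditions:
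\begin{enumerate}
\item the map $\times L^k$ does not have maximal rank;
\item the generators have more relations than expected modulo $L^k$;
\item a projection of the Veronese variety satisfies a Laplace equation of order $s$;
\item the linear system of this projection has more members than expected with multiplicity at least $s+1$ at any given point.
\end{enumerate}
Their proof uses the cohomology of the syzygy bundle through \cite[Proposition 2.1]{BK}, with a separate argument on $\p^2$. It then quotes descriptions of the osculating spaces of the Veronese variety and of the hyperplanes containing them. The generalization in \cite[Theorem 13]{DI} follows the same route.

Shorter arguments are known for parts of the theorem. For the WLP in the first relevant degree, $(1)\Leftrightarrow(2)$ is a dimension count \cite[Lemma 2.3]{MMO}. For ideals generated by $t$-th powers of linear forms, Harbourne, Migliore, Nagel and Teitler \cite[Proposition 2.17]{HMNT} deduce $(1)\Leftrightarrow(4)$ from the theorem of Emsalem and Iarrobino \cite{EI}. The work closest to this note is by Almeida, Andrade and Gondim \cite[Theorem 3.2 and Corollary 3.5]{AAG}. For generators of arbitrary degrees, they identify the transpose of $\times L^k$, up to a scalar, with a higher Jacobian matrix of the inverse system, and this links (1) with (3). They use Macaulay--Matlis duality, dual bases and the differential Euler identity. Euler's formula is needed once more to pass from that matrix to the osculating space.

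The proof given here obtains all four conditions without these tools. We regard the projected Veronese variety as the set of $t$-th powers of linear forms in $A_t$ itself, as in the example above. Then everything geometric follows from one observation:
\begin{center}
\emph{the terms of order at most $s$ of $(L+u_1x_1+\cdots+u_nx_n)^t$ have coefficients spanning $L^kA_s$.}
\end{center}
Condition (1) is about the dimension of this span. The span is the osculating space in (3), and its annihilator is the space of singular hypersurfaces in (4), in both cases by definition. In the polynomial ring the expansion is classical. It underlies the description of the osculating spaces of Veronese varieties (see \cite{BCGI}, and \cite[Section 2]{BO} for tangent spaces) and the case of one point in \cite{EI}. Our contribution is only the shorter proof that comes from writing it in the quotient.

After fixing the definitions (Section \ref{lef}), we settle condition (2) by extending the count of \cite{MMO}; this also gives \cite[Theorem 4.1]{DIV} (Section \ref{rel}). The main theorem is proved in Section \ref{ver}. When $I_s\neq0$, conditions (2) and (3) must be understood modulo their trivial solutions. Section \ref{triv}, which the proof does not use, shows that the theorem would be false otherwise.

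\section{Notations}

\noindent We work over $\C$, with $R=\C[x_0,\ldots,x_n]$ and $r_j=\dim R_j$; thus $r_j=0$ for $j<0$.\\
For a vector space $V$, we write $V^*$ for its dual and $\p(V)$ for the space of its lines.\\
The empty projective space has dimension $-1$.\\
The letter $L$ always stands for a nonzero linear form, and $L^\vee$ for its class in $\p(R_1)$.\\
The forms of degree $t$ with multiplicity at least $m$ at a point $P$ make up the space $\HH^0(\cI_P^m(t))$.\\
For an integer $N$ we put $N^+=\max(N,0)$ and $N^-=\max(-N,0)$.

\section{Lefschetz properties}\label{lef}

Let $I\subset R$ be a homogeneous ideal, $A=R/I$ and $h_j=\dim A_j$. Fix integers $t,k\ge1$ and put
$$s=t-k,\qquad N=h_s-h_t.$$
The rank of $\times L^k:A_s\to A_t$ and its distance from the maximal rank are
$$\rho(L)=\dim L^kA_s,\qquad \delta(L)=\min(h_s,h_t)-\rho(L).$$
So the kernel and the cokernel have dimensions
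\begin{equation}\label{kc}
h_s-\rho(L)=N^++\delta(L),\qquad h_t-\rho(L)=N^-+\delta(L).
\end{equation}
Let $\delta_0$ be the least value of $\delta(L)$. The minors of $\times L^k$ are polynomials in the coefficients of $L$, hence $\delta(L)=\delta_0$ for general $L$.

\begin{defi}
The ideal $I$ \emph{fails the SLP at the range $k$ in degree $s$} if $\delta_0\ge1$.
\end{defi}

\section{Lefschetz properties and relations modulo $L^k$}\label{rel}

Suppose that $I=(F_1,\ldots,F_r)$, where each $F_j$ has degree $d$, and that $t=d+i$ with $i\ge0$. In this section we assume that the $F_j$ have \emph{no syzygy of degree $i$}. This means that the surjection
$$\Phi:R_i^{\oplus r}\longrightarrow I_t,\qquad (G_1,\ldots,G_r)\mapsto G_1F_1+\cdots+G_rF_r$$
is an isomorphism. The space of \emph{relations modulo $L^k$} is
$$E_L=\{(G_1,\ldots,G_r)\in R_i^{\oplus r}\mid G_1F_1+\cdots+G_rF_r\in L^kR_s\}.$$
It contains the subspace $L^kR_{i-k}^{\oplus r}$ of \emph{trivial} relations.

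\begin{prop}\label{count}
We have $N=r(r_i-r_{i-k})-(r_t-r_s)$ and, for every $L$,
$$\dim\big(E_L/L^kR_{i-k}^{\oplus r}\big)=N^++\delta(L).$$
\end{prop}

\begin{rem}
In particular $N$ is the integer called $N(r,i,k,d)$ in \cite{DIV}.
\end{rem}

\begin{proof}
There is no syzygy of degree $i-k$, since its product with $L^k$ would have degree $i$. Hence $h_s=r_s-rr_{i-k}$ and $h_t=r_t-rr_i$, which gives $N$. Next, $\Phi$ identifies $E_L$ with $I_t\cap L^kR_s$, the kernel of the surjection $L^kR_s\to L^kA_s$. So $\dim E_L=r_s-\rho(L)$. Subtracting $rr_{i-k}$ leaves $h_s-\rho(L)$, and we apply \eqref{kc}.
\end{proof}

The next statement is \cite[Theorem 4.1]{DIV}. We will not need it, but it is now immediate. Here $\sO_{L^k}$ is the structure sheaf of the subscheme $\{L^k=0\}\subset\p^n$.

\begin{coro}
Let $n\ge2$. The failure of the SLP at the range $k$ in degree $s$ is equivalent to the failure of maximal rank, for general $L$, of the map
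$$(F_1,\ldots,F_r):\HH^0(\sO_{L^k}(i))^{\oplus r}\longrightarrow\HH^0(\sO_{L^k}(t)).$$
\end{coro}

\begin{proof}
For $n\ge2$ we have $\HH^0(\sO_{L^k}(j))=R_j/L^kR_{j-k}$. By Proposition \ref{count}, the dimension of the source minus that of the target is $N$, and the kernel has dimension $N^++\delta(L)$. So the rank is maximal exactly when $\delta(L)=0$.
\end{proof}

\section{Multinomial formula and Veronese variety}\label{ver}

Let us first define the objects in conditions (3) and (4). Composing the Veronese embedding $v_t$ with the projection $\pi_{I_t}$ from $\p(I_t)$ gives the map
$$\varphi:\p(R_1)\dashrightarrow\p(A_t),\qquad [M]\mapsto[M^t \bmod I].$$
We denote by $X$ the closure of its image $\pi_{I_t}(v_t(\p^n))$.

The hyperplane sections of $X$ correspond to the following forms of degree $t$ on $\p(R_1)$:
$$f_\lambda(M)=\lambda(M^t),\qquad \lambda\in A_t^*=I_t^\perp\subset R_t^*.$$
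Let $\Lambda$ be the space of these forms. If $M=\sum y_jx_j$, the coefficient of $y^\beta$ in $f_\lambda$ is $\frac{t!}{\beta!}\lambda(x^\beta)$. So $\lambda\mapsto f_\lambda$ is injective, and $\Lambda$ is the usual space of forms apolar to $I_t$, written $(I_t^\perp)^*$ in \cite{DIV}.

The osculating space $T^s_PX$ is the span of the derivatives of orders $0,\ldots,s$ of a local parametrization of $X$ at $P$. We take it to be empty if $s<0$ or $A_t=0$. At a general point it can be computed from $\varphi$ in any affine chart, even if $\dim X<n$. Indeed $\varphi$ is a submersion onto $X$ there, so $\varphi$ and a local parametrization factor locally through each other, and the chain rule applies.

In $n$ variables there are $r_s$ derivatives of order at most $s$. The linear relations among them at a general point are the \emph{Laplace equations of order $s$}, and they form a space of dimension $r_s-1-\dim T^s_PX$. Of these, $\dim I_s+N^+$ are forced by the Hilbert function of $A$ and are counted as trivial (compare \cite[Remark 2]{DI}, \cite[Section 2.3]{AAG} and the first remark after the proof below). The \emph{number of nontrivial Laplace equations} is therefore
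\begin{equation}\label{lap}
\min(h_s,h_t)-1-\dim T^s_PX .
\end{equation}

We can now prove \cite[Theorem 5.1]{DIV}. The ideal need not be artinian.

\begin{thm}\label{main}
Let $F_1,\ldots,F_r$ be forms of degree $d$ with no syzygy of degree $i\ge0$, and let $I$ be the ideal they generate. Let $k\ge1$, $t=d+i$ and $s=t-k$. For each integer $\delta\ge1$, these four statements are equivalent.
\begin{enumerate}
\item The SLP fails for $I$ at the range $k$ in degree $s$, with $\delta_0\ge\delta$.
\item For general $L$ there are $N^++\delta$ vectors $(G_1,\ldots,G_r)\in R_i^{\oplus r}$, linearly independent modulo $L^k$, each satisfying $G_1F_1+\cdots+G_rF_r=L^kG$ for some $G\in R_s$.
\item The variety $X$ satisfies at least $\delta$ nontrivial Laplace equations of order $s$.
\item For every $L$ we have $\dim\big(\Lambda\cap\HH^0(\cI_{L^\vee}^{s+1}(t))\big)\ge N^-+\delta$.
\end{enumerate}
\end{thm}

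\begin{proof}
Proposition \ref{count} gives $(1)\Leftrightarrow(2)$.

Fix $L$ and choose coordinates with $x_0=L$. The forms $M=L+u_1x_1+\cdots+u_nx_n$ make up an affine chart of $\p(R_1)$ with origin $L^\vee$. With $\alpha=(\alpha_1,\ldots,\alpha_n)$, we have in $A_t$
\begin{equation}\label{exp}
M^t=\sum_{|\alpha|\le t}u^\alpha w_\alpha,\qquad w_\alpha=\frac{t!}{(t-|\alpha|)!\,\alpha!}\,L^{t-|\alpha|}x_1^{\alpha_1}\cdots x_n^{\alpha_n}.
\end{equation}
The monomials with $|\alpha|\le s$ are exactly the monomials of degree $t$ divisible by $L^k$. Hence
$$\langle\, w_\alpha : |\alpha|\le s\,\rangle=L^kA_s .$$

The derivatives of \eqref{exp} at $u=0$ are the vectors $\alpha!\,w_\alpha$. So for general $L$ the osculating space of order $s$ at $\varphi(L^\vee)$ is $\p(L^kA_s)$, and the number \eqref{lap} is $\delta_0$. This gives $(1)\Leftrightarrow(3)$.

In our chart $f_\lambda=\sum\lambda(w_\alpha)u^\alpha$. So $f_\lambda$ has multiplicity at least $s+1$ at $L^\vee$ if and only if $\lambda$ vanishes on $L^kA_s$. By \eqref{kc}, such $\lambda$ form a space of dimension $N^-+\delta(L)$. Since $\delta_0$ is the least value of $\delta(L)$, this gives $(1)\Leftrightarrow(4)$.
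\end{proof}

\begin{rems}
1. Formula \eqref{exp} also writes down the equations. For $G=\sum_{|\alpha|\le s}g_\alpha L^{s-|\alpha|}x^\alpha\in R_s$ it gives
$$\sum_{|\alpha|\le s}(t-|\alpha|)!\,g_\alpha\,\frac{\partial^{|\alpha|}M^t}{\partial u^\alpha}\Big|_{u=0}=t!\,L^kG .$$
Thus the Laplace equations correspond to the forms $G\in R_s$ with $L^kG\in I$. The forms of $I_s$ always qualify, and modulo these there are always at least $N^+$ independent ones. For Togliatti's surface, the nontrivial equation comes from the identity
$$(x+y+z)(x^2+y^2+z^2-xy-xz-yz)=x^3+y^3+z^3-3xyz$$
after replacing $x,y,z$ by $ax,by,cz$.

2. The generators play no part in the equivalence of (1), (3) and (4). It holds for every homogeneous ideal, with $N=h_s-h_t$.
\end{rems}

\section{Trivial relations and trivial Laplace equations}\label{triv}

Conditions (1) and (4) above are those of \cite{DIV}, except that (1) also records $\delta$. The wording of the other two differs. In \cite[Theorem 5.1]{DIV} the vectors in (2) are only said to be independent in $R_i^{\oplus r}$, although the proof there counts them modulo $L^k$, as we do. Moreover, the general definition of Laplace equations in that paper has $r_s$ where \eqref{lap} has $h_s$. Let us compute what these literal readings give.

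\begin{prop}\label{literal}
Under the hypotheses of Theorem \ref{main}, put $e=\dim I_s=rr_{i-k}$. For general $L$ and $P$,
$$\dim E_L=N^++\delta_0+e,\qquad \min(r_s,h_t)-1-\dim T^s_PX=\delta_0+\min(e,N^-).$$
\end{prop}

\begin{proof}
The first formula follows from Proposition \ref{count}. For the second, recall that \eqref{lap} equals $\delta_0$, and note that $\min(h_s+e,h_t)-\min(h_s,h_t)=\min(e,N^-)$.
\end{proof}

If $i<k$, then $e=0$ and both literal readings agree with Theorem \ref{main}. For condition (3) they also agree whenever $N\ge0$. In each remaining case the literal condition holds with $\delta=1$ whatever the rank of $\times L^k$ is, so it cannot detect the failure of the SLP. Here is an example.

\begin{exa}
Take $I=(x^5,y^5,z^5)\subset\C[x,y,z]$ and $i=k=1$. There is no linear syzygy, and $r_5=21$, $h_5=18$, $h_6=19$, $N=-1$. Over $\C$, an ideal generated by powers of all the variables has the SLP \cite[Theorem 2.4]{St}, so $\delta_0=0$. Nevertheless $(L,0,0)$ is a nonzero element of $E_L$, while $N^+=0$. Likewise the general fifth osculating space of the surface $X\subset\p^{18}$ has dimension $17$, which is less than $\min(r_5,h_6)-1=18$. Thus the trivial solutions have to be discarded in both (2) and (3).
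\end{exa}

\end{document}
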